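# A Short Proof of the Optimality of Thresholded Flexibility Designs for General Production Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse process flexibility lets a manufacturer serve almost all of an uncertain demand with few links between plants and products. Chen, Ma, Zhang and Zhou (2019) proved that their thresholded probabilistic construction achieves this in unbalanced and asymmetrical systems. With average degree $O(\ln(1/\epsilon))$, it fulfills a $(1-\epsilon)$-fraction of the expected demand with high probability.

We give a short proof of this theorem for the same construction and under the same assumptions. We fix the supplies and demands before drawing the graph, and we omit the nodes of very small demand from the description of a violated cut. One union bound, summed by the binomial theorem, then excludes all violated cuts. No expansion lemma and no concentration inequality for neighborhoods is needed.

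## 1. Introduction

Process flexibility allows a firm to move production between plants after demand has been observed. In the model of Jordan and Graves (1995), a design is a bipartite graph $G=(U\cup V,E)$ on $m$ plants and $n$ products, whose edges list the products each plant can make. Plant $u$ has a random supply $s(u)$, and product $v$ has a random demand $d(v)$. The fulfilled demand $\mathcal Z_G(s,d)$ is the largest total flow along $E$ that takes at most $s(u)$ from each $u$ and brings at most $d(v)$ to each $v$. The designer wants few edges and a fulfilled demand within a factor $1-\epsilon$ of that of the complete graph.

Chou et al. (2010) reached this target in expectation with average degree $O(1/\epsilon)$. Chou et al. (2011) used expanders to reach it in every bounded demand scenario with the same order of degree. For balanced and symmetrical systems, Chen et al. (2015) introduced probabilistic expanders and showed that degree $\Theta(\ln(1/\epsilon))$ is necessary and sufficient for a guarantee with high probability. Chen et al. (2019) extended the upper bound to general systems by means of the *thresholded probabilistic construction* (TPC).

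More recently, Li et al. (2026) showed that random regular graphs attain the sharp leading constant in the degree, even for heterogeneous and correlated demands. They consider the expected loss in balanced systems with equal deterministic supplies, so their result does not cover the TPC or general systems. The original analysis is the only proof of the theorem of Chen et al. (2019) that we know of.

### 1.1. Research Goal

Write $\bar s(u)=\mathbb E s(u)$, $\bar d(v)=\mathbb E d(v)$ and $\bar n=\max\{m,n\}$, and normalize so that $\sum_u\bar s(u)=\sum_v\bar d(v)=1$. An event holds *with high probability* (w.h.p.) if it fails with probability $O(\bar n^{-C})$ for an absolute constant $C>0$. A design $G$ is *$(1-\epsilon)$-optimal w.h.p.* if $\mathcal Z_G(s,d)\ge1-\epsilon$ w.h.p. over $s$ and $d$.

Our goal is a simple proof of the main result of Chen et al. (2019, Theorem 2). It states that w.h.p. the TPC returns a design that has $O(\bar n\ln(1/\epsilon))$ edges and is $(1-2\epsilon)$-optimal w.h.p.

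### 1.2. Main Results – A Short Proof and Technical Contributions

The original proof bounds from below the demand adjacent to each set of plants, with both the graph and the demands random. The resulting failure probabilities are not all exponentially small. That proof therefore splits the products at a level that depends on the set of plants. It then combines a tailored exponential-moment inequality, Bernstein's inequality over level sets, a sub-Gaussian estimate and a weighted union bound (Lemmas 7–10 there). These give two expansion properties (Lemmas 3 and 4 there), which are joined by a case analysis.

Two observations replace these steps.

1. **Fix the supplies and demands first.** The only fact then needed about the random graph is the probability that two given sets have no edge between them. This probability is a product.
2. **Omit the small demands from the cut.** There are too many cuts for a direct union bound, because a set of small total demand can contain many nodes. However, the nodes with demand below $1/(4\bar n)$ carry at most $1/4$ in total, and we need only a constant amount of demand to be cut off. Among the other nodes, small total demand forces small cardinality.

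The result is Lemma 2, which has a half-page proof. The degree bound also improves. If realizations are at most $\kappa$ times their means, the original proof uses degree $O(\kappa^3\ln(e\kappa)\ln(4\kappa/\epsilon))$, whereas ours uses $O(\kappa^2\ln(1/\epsilon))$. An appendix, which the main proof does not use, lowers this to the optimal order $\kappa\ln(1/\epsilon)$.

Several ingredients are borrowed. Counting pairs of sets with no edge between them is the classical method for matchings and expanders in random graphs (Erdős and Rényi 1964, Pinsker 1973). Restricting attention to a set of nodes determined by the realization is in the spirit of the probabilistic expanders of Chen et al. (2015). From Chen et al. (2019) we take the construction and the routine steps: Lemma 1, Proposition 1, the edge count and the final use of Markov's inequality. We reprove all of these. That paper also examines a cut from its more convenient side and factors a sum over subsets into a product, as we do.

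### 1.3. Organization and notations

Section 2 gives the assumptions, and Section 3 recalls the TPC. Section 4 states the theorem and reduces it to a lemma about one realization, which is proved in Section 5. Section 6 concludes.

For a function $f$ on nodes and a set $S$, we write $f(S)=\sum_{x\in S}f(x)$. For $L\subseteq U$ and $K\subseteq V$, we write $L^c=U\setminus L$ and $K^c=V\setminus K$. The notation $O_\kappa(\cdot)$ hides a factor depending only on $\kappa$. Throughout, $0<\epsilon<1/3$ and $\bar n\ge2$.

## 2. Assumptions and Background

The hypotheses are those of Chen et al. (2019).

**Assumption 1.** *There are constants $\kappa\ge1$ and $0<c<1$ for which the following hold.*

1. *For all $u$ and $v$, $0\le s(u)\le\kappa\bar s(u)$ and $0\le d(v)\le\kappa\bar d(v)$.*
2. *Every $\bar s(u)$ and every $\bar d(v)$ is at most $c\epsilon^2/(\kappa^3\ln\bar n)$.*
3. *Each of the families $\{s(u)\}_{u\in U}$ and $\{d(v)\}_{v\in V}$ is negatively associated. That is, non-decreasing functions of disjoint subfamilies have non-positive covariance.*

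Some plant has $\bar s(u)\ge1/\bar n$, so item 2 implies
$$
\epsilon\bar n\ge\kappa\ln\bar n. \tag{1}
$$

We use two textbook results. The first is the max-flow min-cut theorem (Ford and Fulkerson 1956), which here reads
$$
\mathcal Z_G(s,d)=\min\big\{s(L^c)+d(K^c):\ L\subseteq U,\ K\subseteq V,\ \text{no edge of $G$ joins $L$ to $K$}\big\}. \tag{2}
$$
The second is Hoeffding's lemma (Hoeffding 1963): if $0\le X\le b$, then $\mathbb E e^{-t(X-\mathbb EX)}\le e^{t^2b^2/8}$ for all real $t$. It gives the usual tail bound for the totals (cf. Dubhashi and Ranjan 1998).

**Lemma 1.** *Under Assumption 1, each of the events $s(U)<1-\epsilon$ and $d(V)<1-\epsilon$ has probability at most $\bar n^{-2}$.*

*Proof.* Let $t=4\ln\bar n/\epsilon$. Negating two functions preserves their covariance, so item 3 also applies to non-increasing functions. By induction, $\mathbb E\prod_u e^{-ts(u)}\le\prod_u\mathbb E e^{-ts(u)}$. Item 2 gives $\sum_u\kappa^2\bar s(u)^2\le\kappa^2\max_u\bar s(u)\le\epsilon^2/\ln\bar n$. By Markov's inequality and Hoeffding's lemma,
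$$
\Pr[s(U)<1-\epsilon]\le\exp\Big(-t\epsilon+\frac{t^2\epsilon^2}{8\ln\bar n}\Big)=\bar n^{-2}.
$$
The same argument applies to $d(V)$. ∎

## 3. Construction

The TPC raises each small mean to a threshold and then renormalizes:
$$
q(u)=\frac1{n_q}\max\Big\{\bar s(u),\frac1{5m}\Big\},\qquad p(v)=\frac1{n_p}\max\Big\{\bar d(v),\frac1{5n}\Big\},
$$
where $n_q$ and $n_p$ are chosen so that $q(U)=p(V)=1$.

> **Design from the TPC (Chen et al. 2019).** Given $\gamma>0$, make each pair $(u,v)$ an edge with probability
> $$r(u,v)=\min\{\gamma\bar n\,q(u)p(v),\,1\},$$
> independently of the other pairs and of $(s,d)$. Denote the law of this graph by $\mathcal G$.

**Proposition 1.** *For all $u\in U$ and $v\in V$,*
$$
q(u)\ge\max\Big\{\frac56\bar s(u),\frac1{6\bar n}\Big\},\qquad p(v)\ge\max\Big\{\frac56\bar d(v),\frac1{6\bar n}\Big\},\qquad 1-r(u,v)\le e^{-\gamma\bar nq(u)p(v)}.
$$

*Proof.* Bounding each maximum in the definitions by a sum gives $n_q,n_p\le6/5$, which proves the first two inequalities. The third is $\max\{1-x,0\}\le e^{-x}$. ∎

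## 4. Main Theoretical Result — Optimality of the TPC

**Theorem 1 (Main).** *Suppose that Assumption 1 holds, $\epsilon<1/3$ and $\gamma\ge121\kappa^2\ln(1/\epsilon)$. With probability at least $1-3/\bar n$, the design $G\sim\mathcal G$ satisfies both*

1. *$|E|\le2\gamma\bar n$, and*
2. *$\Pr_{s,d}[\mathcal Z_G(s,d)\ge1-2\epsilon]\ge1-2/\bar n$.*

Chen et al. (2019) take $\gamma=c_0\kappa^3\ln(e\kappa)\ln(4\kappa/\epsilon)$, with an absolute constant $c_0$ larger than $121$. This choice meets our hypothesis and gives $|E|=O_\kappa(\bar n\ln(1/\epsilon))$. Theorem 1 therefore contains their main theorem.

### 4.1. From optimality w.h.p. to a single realization

In the next lemma only the graph is random, and Assumption 1 plays no part.

**Lemma 2.** *Let $N$ be a real number with $|U|,|V|\le N$. Fix non-negative vectors $s$ and $d$ with $s(U),d(V)\ge1-\epsilon$, and set*
$$
a(u)=1+4Ns(u),\qquad b(v)=1+4Nd(v).
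$$
*Let $G$ be a random bipartite graph with independent edges such that*
$$
\Pr[(u,v)\notin E]\le\epsilon^{\,a(u)b(v)/N}\quad\text{for all }u\in U,\ v\in V. \tag{3}
$$
*Then $\Pr[\mathcal Z_G(s,d)<1-2\epsilon]\le2e^{-2\epsilon N}$.*

*Proof of Theorem 1.* We have $\mathbb E\,2^{|E|}=\prod_{u,v}(1+r(u,v))\le e^{\gamma\bar n}$. Since $\gamma\ge3$, Markov's inequality shows that the first statement fails with probability at most $(e/4)^{\gamma\bar n}\le e^{-\bar n}\le1/\bar n$.

For the second statement, fix a realization with $s(U),d(V)\ge1-\epsilon$, and take $N=\bar n$. By Proposition 1 and item 1 of Assumption 1,
$$
a(u)\le6\bar nq(u)+\tfrac{24}5\kappa\bar nq(u)\le11\kappa\bar nq(u),
$$
and likewise $b(v)\le11\kappa\bar np(v)$. Hence $\gamma\bar nq(u)p(v)\ge\ln(1/\epsilon)\,a(u)b(v)/\bar n$, and (3) follows from Proposition 1. Lemma 2 and (1) now give
$$
\Pr_G[\mathcal Z_G(s,d)<1-2\epsilon]\le2\bar n^{-2}. \tag{4}
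$$
By Lemma 1, the remaining realizations have total probability at most $2\bar n^{-2}$. As $G$ is independent of $(s,d)$, we obtain
$$
\mathbb E_G\Big[\Pr_{s,d}[\mathcal Z_G(s,d)<1-2\epsilon]\Big]\le4\bar n^{-2}.
$$
By Markov's inequality, the inner probability exceeds $2/\bar n$ with probability at most $2/\bar n$ over $G$. Adding the failure probabilities of the two statements gives $3/\bar n$. ∎

## 5. Proof of the Bound for a Single Realization (Lemma 2)

*Proof of Lemma 2.* If $\mathcal Z_G(s,d)<1-2\epsilon$, then by (2) there are sets $L\subseteq U$ and $K\subseteq V$ with no edge between them and
$$
s(L^c)+d(K^c)<1-2\epsilon. \tag{5}
$$
One of the two terms on the left is less than $1/2-\epsilon$. The hypotheses are symmetric in supply and demand. It therefore suffices to show that such a pair with $d(K^c)<1/2-\epsilon$ exists with probability at most $e^{-2\epsilon N}$.

**Step 1: omit the small demands.** Let $B=\{v\in V:d(v)\ge1/(4N)\}$. This set does not depend on $G$, and $d(B^c)\le1/4$. Given $(L,K)$ as above, put $T=B\setminus K$. Then no edge joins $L$ to $B\setminus T=B\cap K$, and
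$$
d(B\setminus T)\ge\tfrac14,\qquad 4Ns(L)\ge|T|+4\epsilon N. \tag{6}
$$
The first inequality holds because $d(K)=d(V)-d(K^c)>1/2$ and $d(B^c)\le1/4$. The second holds because (5) and $s(U)\ge1-\epsilon$ give
$$
s(L)-\epsilon>d(K^c)\ge d(T)\ge\frac{|T|}{4N}.
$$

**Step 2: take the union bound.** Fix any $L\subseteq U$ and $T\subseteq B$ that satisfy (6). Then
$$
b(B\setminus T)\ge4Nd(B\setminus T)\ge N,\qquad a(L)=|L|+4Ns(L)\ge|L|+|T|+4\epsilon N.
$$
By (3) and the independence of the edges,
$$
\Pr[\text{no edge joins $L$ to $B\setminus T$}]\le\epsilon^{\,a(L)\,b(B\setminus T)/N}\le\epsilon^{\,|L|+|T|+4\epsilon N}.
$$
Summing the last expression over all pairs of sets and using $\epsilon<1/e$, we get
$$
\sum_{L\subseteq U}\sum_{T\subseteq B}\epsilon^{\,|L|+|T|+4\epsilon N}=(1+\epsilon)^{|U|+|B|}\,\epsilon^{4\epsilon N}\le e^{2\epsilon N}e^{-4\epsilon N}=e^{-2\epsilon N}.\qquad∎
$$

This completes the proof of Theorem 1.

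**Remark 1.** Items 2 and 3 of Assumption 1 were used only for (1) and Lemma 1. For any joint distribution of $(s,d)$ that satisfies item 1, the same proof gives
$$
\Pr_{G,s,d}[\mathcal Z_G(s,d)<1-2\epsilon]\le\Pr\big[\min\{s(U),d(V)\}<1-\epsilon\big]+2e^{-2\epsilon\bar n}.
$$
The first term on the right is the probability that the complete graph fulfills less than $1-\epsilon$.

## 6. Conclusions and Future Directions

The optimality of the TPC follows from one union bound over cuts, taken after the supplies and demands are fixed. The two terms of $a(u)=1+4Ns(u)$ explain the two features of the design. The constant term, which the threshold provides, pays for the choice of the plants in $L$. The proportional term, which the weighting by means provides, pays for the choice of the products in $T$ and leaves a surplus of $4\epsilon N$.

We have not optimized the constants. It would be interesting to find the sharp leading constant in the degree for general systems, as Li et al. (2026) did for balanced systems with equal supplies.

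## Appendix. The Optimal Dependence on $\kappa$

This appendix is not needed for Theorem 1. It combines Lemma 2 with the standard device of passing to extreme points. The conclusion parallels that of Li et al. (2026), who show in their setting that the degree dictated by scaled Bernoulli demand suffices for all bounded demands. We use Carathéodory's theorem: each point of a polytope of dimension $k$ is a convex combination of at most $k+1$ of its vertices.

**Proposition 2.** *Theorem 1 also holds whenever $\gamma\ge180\kappa\ln(1/\epsilon)$.*

*Proof.* Only (4) needs a new proof. Scaling $s$ and $d$ down cannot increase $\mathcal Z_G$. By Proposition 1, we may therefore assume that $(s,d)$ lies in the polytope
$$
P=\big\{(s',d'):\ 0\le s'\le\tfrac65\kappa q,\quad 0\le d'\le\tfrac65\kappa p,\quad s'(U)=d'(V)=1-\epsilon\big\}.
$$
Before drawing $G$, write $(s,d)$ as a convex combination of at most $2\bar n$ vertices of $P$. If $G$ carries a flow of value $1-2\epsilon$ for each of these vertices, then the same combination of those flows is feasible for $(s,d)$.

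Let $N=5\bar n/\kappa$, so that $\epsilon N\ge5\ln\bar n\ge1$ by (1). At a vertex $(s',d')$, at most one coordinate on each side lies strictly between its bounds. Otherwise, a small amount could be moved in either direction between two such coordinates. Every upper bound in $P$ is at least $1/N$ by Proposition 1. Thus $s'$ and $d'$ each have at most $(1-\epsilon)N+1\le N$ nonzero coordinates.

Apply Lemma 2 to $(s',d')$ on the subgraph induced by these coordinates. Here $a(u)=1+4Ns'(u)\le30\bar nq(u)$, and likewise $b(v)\le30\bar np(v)$. Hence $a(u)b(v)/N\le180\kappa\bar nq(u)p(v)$, and (3) holds. A union bound over the chosen vertices shows that the probability in (4) is at most $4\bar ne^{-2\epsilon N}\le4\bar n^{-9}\le2\bar n^{-2}$. ∎

**Remark 2.** For $\kappa\ge2$ and $\epsilon\le1/9$, the order $\kappa\ln(1/\epsilon)$ cannot be improved by any design. This follows from the known isolated-node argument (Chen et al. 2015, Li et al. 2026), which we recall.

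Take $m=n$ large and $s\equiv1/n$. Let the demands be independent, equal to $\kappa/n$ with probability $1/\kappa$ and to $0$ otherwise. A plant of degree $k$ sees no demand with probability $(1-1/\kappa)^k\ge e^{-2k/\kappa}$. Jensen's inequality then gives $\mathbb E\mathcal Z_G\le1-e^{-2|E|/(\kappa n)}$. For large $n$, a design that is $(1-2\epsilon)$-optimal w.h.p. has $\mathbb E\mathcal Z_G\ge1-3\epsilon$. Therefore
$$
|E|\ge\frac{\kappa n}2\ln\frac1{3\epsilon}\ge\frac{\kappa n}4\ln\frac1\epsilon .
$$
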